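\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the Gaunt--Sutcliffe bounds for the multivariate delta method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-15mm}

\begin{abstract}
Gaunt and Sutcliffe used Stein's method to bound the error in the multivariate delta method for smooth test functions. Their bounds are of order $n^{-1/2}$ in general, and of order $n^{-1}$ for limits of even degree when the statistic is even or the third moments vanish. We give one short, self-contained proof of the three bounds, with their explicit constants. No Stein equation is solved, and a single derivative estimate replaces the original case analysis. The general bound is recovered as stated, without its restriction $n\geq d^6$. The two faster bounds are recovered with smaller numerical constants, after corrections to their printed form which we show to be necessary.
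\end{abstract}

\noindent{\bf AMS 2010 Subject Classification:} Primary 60F05; 62E17

\section{Introduction}

\subsection{The delta method and summary of results}

Consider independent centred random vectors $\X_1,\ldots,\X_n$ in $\R^d$. Put $\W=n^{-1/2}\sum_{i=1}^n\X_i$, and let $\Z$ be a centred normal vector, independent of the $\X_i$, with the same covariance matrix $\Sigma$ as $\W$. This matrix may be singular. Fix $t\geq1$ and a function $\f:\R^d\to\R^m$ whose derivatives of orders $1,\ldots,t-1$ vanish at the origin. The delta method compares the laws of
\[
\T_{t,n}=n^{t/2}\big(\f(n^{-1/2}\W)-\f(\mathbf{0})\big)\qquad\text{and}\qquad \Y_t=\frac{1}{t!}D^t\f(\mathbf{0})[\Z,\ldots,\Z].
\]

For $t=m=1$, Berry--Esseen bounds of optimal order are due to Pinelis and Molzon \cite{pm}. Gaunt \cite{g20} treated smooth test functions when $d=m=1$ and $t\leq2$. Gaunt and Sutcliffe \cite[Theorems 2.1--2.3]{gs} then covered all $d$, $m$ and $t$, for functions $\f$ with polynomially growing derivatives. They proved an explicit bound of order $n^{-1/2}$. For even $t$ they improved the rate to $n^{-1}$, provided that $\f$ is even or the third moments vanish. We know of no other proof of these three theorems.

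In this paper we prove them by a shorter route, with no additional moment or smoothness assumptions. Two terms in the printed $O(n^{-1})$ bounds are too small for some parameter values, so these bounds have to be proved in a corrected form. Remark \ref{compare} gives the exact comparison. We do not consider the separate refinements in \cite{gs} for $d=m=1$, which allow rougher test functions.

\subsection{Method of proof and outline of the paper}

As in \cite{gs}, we write $\T_{t,n}=\g(\W)$ and pass through $\g(\Z)$. For a test function $h$, the main task is to compare $\E\phi(\W)$ with $\E\phi(\Z)$, where $\phi=h\circ\g$. The proof in \cite{gs} solves the Stein equation for $\phi$ and, when $\f$ is even, a second Stein equation for the third derivatives of the first solution. Estimates for both solutions are taken from \cite{gs2} and extended to $m>1$ by the multi-index formulas of \cite{cs}. Dominating functions for $\g$ are then verified in eight separate cases.

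Two observations make these steps unnecessary. First, along the path $s\W+\sqrt{1-s^2}\,\Z$, Taylor's formula in one variable bounds the error by a multiple of $s^3n^{-1/2}$ for every $s$. When $\phi$ is even, the only obstacle to the rate $n^{-1}$ is the mean of an odd function on the same path, and the bound just proved controls it. Second, every derivative estimate that is needed is an instance of one inequality, $|\partial^k g_l|\leq\Lambda^k$, which follows from the monotonicity of power means.

The tools are not new. The path is Slepian's \cite{slepian}. It is implicit in the usual solution of the Stein equation, as explained by R\"ollin \cite{rollin}, whose Lemma 2.1 is the closest precedent for our first-order estimate. Iterating a normal approximation to gain an order goes back at least to Barbour \cite{barbour}. The use of evenness to remove the third-moment term comes from \cite{gpr,g20}. The chain rule over set partitions is applied in \cite[Lemma 2.1]{g20} for $m=1$. Our comparison of $\g(\Z)$ with $\Y_t$ is a shortened form of the one in \cite{gs}.

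Section \ref{sec2} states the results, and Section \ref{sec3} shows that the corrections are needed. The whole proof is contained in Sections \ref{sec4} and \ref{sec5}.

\vspace{2mm}

\noindent\emph{Notation.} We write $\partial^k$ for an arbitrary partial derivative of order $k$, and $D^k\phi(\w)[\mathbf{x}_1,\ldots,\mathbf{x}_k]$ for the $k$-th derivative as a multilinear form. Let $\Delta_h(X,Y)=|\E h(X)-\E h(Y)|$. A function $h$ is in $C_b^p(\R^m)$ if it and its partial derivatives of order less than $p$ are Lipschitz. We then put $|h|_k=\max\|\partial^kh\|_\infty$ and $h_{p,m}=\sum_{k=1}^pm^k{p\brace k}|h|_k$, where ${p\brace k}$ counts the partitions of a $p$-element set into $k$ blocks. The power means of $\w\in\R^d$ are
\[
\av{\w}_r=\Big(\frac1d\sum_{j=1}^d|w_j|^r\Big)^{1/r}\quad(r>0),\qquad \av{\w}_0=0.
\]
They are non-decreasing in $r$. With $0^0=1$, we have $\av{\w}_r^r=d^{-1}\sum_j|w_j|^r$ for all $r\geq0$.

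\section{Main results}\label{sec2}

\subsection{Bounds for the delta method}

For $N>t$, we say that $\f=(f_1,\ldots,f_m)$ satisfies $(\mathrm{H}_N)$ if its partial derivatives up to order $N$ exist, those of orders $1,\ldots,t-1$ vanish at $\mathbf{0}$, and there are $A_k,r_k\geq0$ with
\[
|\partial^kf_l(\w)|\leq A_k\Big(1+\sum_{j=1}^d|w_j|^{r_k}\Big),\qquad t\leq k\leq N,\quad 1\leq l\leq m,\quad \w\in\R^d.
\]
Put $a=1\vee dn^{-r_t/2}$ and $A_*=\max|\partial^{t+1}f_l(\mathbf{0})|$. For $1\leq p\leq N$, define
\begin{gather*}
L_p=\frac12\max_{1\leq k\leq p}(2b_k)^{p/k},\qquad\text{where}\quad
b_k=\begin{cases}A_t/(t-k)!,&k\leq t,\\ A_kn^{(t-k)/2},&k>t\geq2,\\ dA_kn^{(1-k)/2},&k>t=1,\end{cases}\\
u_p=p\max\big(\{r_t+t-1\}\cup\{r_k/k:t<k\leq p\}\big).
\end{gather*}
The distributions enter through
\[
\beta_r=\frac1n\sum_{i=1}^n\E\av{\X_i}_r^r,\qquad \gamma_r=\E\av{\Z}_r^r,\qquad \kappa_{jkl}=\frac1n\sum_{i=1}^n\E[X_{ij}X_{ik}X_{il}],
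\]
and through $\kappa=\sum_{j,k,l}|\kappa_{jkl}|$ and
\begin{gather*}
B_{q,u}=\big(1+2^{u/2}\gamma_u+8^{u/2}\E\av{\W}_u^u\big)\beta_q+\beta_{q+u},\\
G_k=\frac{A_kd^k}{k!}\Big(\gamma_k+\frac{d}{n^{r_k/2}}\gamma_{k+r_k}\Big),\qquad G_*=\frac12\Big(\frac{A_*d^{t+1}}{(t+1)!}\Big)^2\gamma_{2t+2}.
\end{gather*}
We assume throughout that $n\geq8$.

\begin{theorem}\label{t1}
Let $\f$ satisfy $(\mathrm{H}_{(t+1)\vee3})$, and let $\beta_{u_3+3}<\infty$. For $h\in C_b^3(\R^m)$,
\[
\Delta_h(\T_{t,n},\Y_t)\leq\frac{1}{\sqrt n}\Big(m|h|_1G_{t+1}+h_{3,m}L_3a^3d^{3t}B_{3,u_3}\Big).
\]
\end{theorem}

\begin{theorem}\label{t2}
Let $t$ be even, let $\f$ be an even function satisfying $(\mathrm{H}_{(t+2)\vee6})$, and let $\beta_{u_6+4}<\infty$. For $h\in C_b^6(\R^m)$,
\[
\Delta_h(\T_{t,n},\Y_t)\leq\frac1n\Big(m|h|_1G_{t+2}+\frac{7}{12}h_{4,m}L_4a^4d^{4t}B_{4,u_6}+\frac{\kappa}{12}h_{6,m}L_6a^6d^{6t-3}B_{3,u_6}\Big).
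\]
\end{theorem}

\begin{theorem}\label{t3}
Let $t$ be even, let $\f$ satisfy $(\mathrm{H}_{t+2})$, and let $\beta_{u_4+4}<\infty$ and $\kappa=0$. For $h\in C_b^4(\R^m)$,
\[
\Delta_h(\T_{t,n},\Y_t)\leq\frac1n\Big(m|h|_1G_{t+2}+m^2|h|_2G_*+\frac{7}{12}h_{4,m}L_4a^4d^{4t}B_{4,u_4}\Big).
\]
\end{theorem}

\begin{remark}\label{compare}
The hypotheses of Theorems 2.1--2.3 of \cite{gs} imply ours, and their exponents $u_{1,t},u_{2,t},u_{3,t}$ equal $u_3,u_6,u_4$. Their three bounds are
\begin{gather}
n^{-1/2}\big(m|h|_1\mathcal{M}_{1,d}+h_{3,m}\mathcal{M}_{2,d}\big),\label{old1}\\
n^{-1}\big(m|h|_1\mathcal{K}_{1,d}+m^2|h|_2\mathcal{K}_{2,d}+h_{4,m}\mathcal{K}_{3,d}+h_{6,m}\mathcal{K}_{4,d}\big),\label{old2}\\
n^{-1}\big(m|h|_1\mathcal{K}_{1,d}+m|h|_2\mathcal{K}_{2,d}+h_{4,m}\mathcal{K}_{5,d}\big),\label{old3}
\end{gather}
stated for $n\geq d^6\vee8$, $n\geq12$ and $n\geq8$ respectively. Carrying out the sums over coordinates in their definitions gives
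\begin{gather*}
\mathcal{M}_{1,d}=G_{t+1},\qquad \mathcal{K}_{1,d}=G_{t+2},\qquad \mathcal{K}_{2,d}\geq\Big(\frac{A_{t+1}d^{t+1}}{(t+1)!}\Big)^2\gamma_{2t+2},\\
\mathcal{M}_{2,d}=C_{1,t}a^3d^{3t}B_{3,u_3},\qquad \mathcal{K}_{3,d}=\tfrac{13}{12}C_{2,t}a^6d^{6t-2}B_{4,u_6},\\
\mathcal{K}_{4,d}\geq\tfrac{\kappa}{12}C_{2,t}a^6d^{6t-3}B_{3,u_6},\qquad \mathcal{K}_{5,d}=\tfrac56C_{3,t}a^4d^{4t}B_{4,u_4}.
\end{gather*}
Here $C_{1,t},C_{2,t},C_{3,t}$ are maxima of lists whose $k$-th entry is $\frac12(2b_k)^{p/k}$, with $p=3,6,4$. There are two exceptions: the third entry of $C_{2,2}$ is twice ours, and $C_{1,1}$ has $n^{1/6}$ in place of $d$. Under the hypotheses of \cite{gs} we therefore have $L_3\leq C_{1,t}$, $L_6\leq C_{2,t}$ and $L_4=C_{3,t}$. This has the following consequences.

(i) Theorem \ref{t1} implies (\ref{old1}) as printed.

(ii) Theorem \ref{t2} implies (\ref{old2}) with $C_{2,t}\vee C_{3,t}$ in place of $C_{2,t}$ in $\mathcal{K}_{3,d}$. This is no change if $C_{2,t}\geq1/2$, because $2L_4\leq(2L_6)^{2/3}$. Nor is it a change if $t\geq6$, because then $(2b_k)^{4/k}\leq2b_6\vee(2b_k)^{6/k}$ for $k\leq4$. For $t\in\{2,4\}$ and small $C_{2,t}$, the printed bound can fail (Example \ref{ex1}).

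(iii) Theorem \ref{t3} implies (\ref{old3}) with $m^2|h|_2$ in place of $m|h|_2$, and with $A_{t+1}\vee A_*$ in place of $A_{t+1}$ in $\mathcal{K}_{2,d}$. The first change corrects a misprint, since the proof in \cite{gs} also gives $m^2$. The second has no effect unless $r_{t+1}=0$. Neither can be omitted (Example \ref{ex2}).
\end{remark}

\subsection{Bounds for smooth functions of polynomial growth}

Fix $u\geq0$. For an infinitely differentiable $\phi:\R^d\to\R$ and $0\leq s\leq1$, put
\[
\omega_u(\w)=1+\av{\w}_u^u,\qquad [\phi]_q=\max\big\|\partial^q\phi/\omega_u\big\|_\infty,\qquad \W_s=s\W+\sqrt{1-s^2}\,\Z.
\]

\begin{theorem}\label{clt}
(i) If $\beta_{u+3}$ and $[\phi]_3$ are finite, then for $0\leq s\leq1$,
\[
\Delta_\phi(\W_s,\Z)\leq\frac{s^3d^3}{2\sqrt n}[\phi]_3B_{3,u}.
\]
(ii) If $\beta_{u+4}$ and $[\phi]_4$ are finite, and either $\phi$ is even or $\kappa=0$, then
\[
\Delta_\phi(\W,\Z)\leq\frac{1}{24n}\big(7d^4[\phi]_4B_{4,u}+\kappa d^3[\phi]_6B_{3,u}\big).
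\]
The last term is omitted when $\kappa=0$.
\end{theorem}

\section{Examples}\label{sec3}

These examples justify the corrections in Remark \ref{compare}. They are not used in the proofs.

\begin{example}[Small coefficients]\label{ex1}
Let $d=m=1$ and $n=12$, and let the $X_i$ be uniform on $\{-1,1\}$, so that $\E W^2=1$ and $\E W^4=3-2/n$. Take $f(x)=\varepsilon x^t$, with $A_t=t!\,\varepsilon$, $r_t=0$ and $A_k=0$ for $k>t$, and let $\varepsilon\to0$. For $t=2$ and $h=\cos$, the error is $\varepsilon^2/n+O(\varepsilon^4)$, whereas (\ref{old2}) is $O(\varepsilon^3)$. For $t=4$ and $h=\sin$, the error is $2\varepsilon/n+O(\varepsilon^3)$, whereas (\ref{old2}) is $O(\varepsilon^{3/2})$.
\end{example}

\begin{example}[A large cubic term]\label{ex2}
Let $d=1$, $t=2$, $X_i\sim\mathrm{N}(0,1)$ and $h(\mathbf{y})=\cos(y_1+\cdots+y_m)$. For $\lambda\geq1$, define every component of $\f$ by $f_l(0)=f_l'(0)=0$ and $f_l''(x)=\lambda^{-1}+\lambda\sin(\lambda^2x)$. Take $(A_2,r_2)=(\lambda,0)$ and $(A_4,r_4)=(\lambda^5,2)$. For fixed $\lambda$, each component of $\T_{2,n}$ equals $W^2/(2\lambda)+\lambda^3W^3/(6\sqrt n)+O(|W|^5n^{-3/2})$. Hence
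\[
\lim_{n\to\infty}n\Delta_h(\T_{2,n},\Y_2)=\frac{m^2\lambda^6}{72}\Big|\E\Big[Z^6\cos\frac{mZ^2}{2\lambda}\Big]\Big|\sim\frac{5}{24}m^2\lambda^6\qquad(\lambda\to\infty).
\]
On the other hand, $n$ times (\ref{old3}) tends to $\frac5{12}mA_3^2+O(\lambda^5)$. With $(A_3,r_3)=(\lambda^3,1)$, the printed bound therefore fails for $m\geq3$. With $(A_3,r_3)=(\lambda^3/2,0)$, it fails even for $m=1$.
\end{example}

\section{Gaussian interpolation for functions of polynomial growth}\label{sec4}

Let $\X_i'$ be a copy of $\X_i$ that is independent of everything else. Put $\xi_i=\X_i/\sqrt n$, $\xi_i'=\X_i'/\sqrt n$ and $\W^{(i)}=\W-\xi_i$. For $s,\theta\in[0,1]$, let
\[
\V_i=\V_i(\theta)=s(\W^{(i)}+\theta\xi_i)+\sqrt{1-s^2}\,\Z.
\]
Thus $\V_i(1)=\W_s$, while $\V_i(0)$, $\xi_i$ and $\xi_i'$ are independent.

\subsection{A moment bound}

\begin{lemma}\label{mom}
Let $q\in\{3,4\}$, $0\leq k\leq q$ and $\beta_{q+u}<\infty$, and put $\Pi_i=\av{\X_i}_1^{q-k}\av{\X_i'}_1^{k}$. Then $n^{-1}\sum_i\E[\Pi_i\,\omega_u(\V_i)]\leq B_{q,u}$.
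\end{lemma}

\begin{proof}
Write $\overline{\E}=n^{-1}\sum_i\E$. For $r\geq1$ we have $\overline{\E}\av{\X_i}_1^r\leq\beta_r$. H\"older's inequality therefore gives $\overline{\E}\,\Pi_i\leq\beta_q$ and, for random variables $U_i\geq0$,
\begin{equation}\label{holder}
\overline{\E}[\Pi_iU_i^u]\leq\beta_{q+u}\qquad\text{whenever}\quad\overline{\E}\,U_i^{q+u}\leq\beta_{q+u}.
\end{equation}

Suppose that $u\geq1$. Since $s+\sqrt{1-s^2}\leq\sqrt2$ and $n\geq8$,
\[
|V_{ij}|\leq\sqrt2\max\big\{|W_j^{(i)}|+|\xi_{ij}|,\,|Z_j|\big\}\leq\max\big\{\sqrt8\,|W_j^{(i)}|,\,|X_{ij}|,\,\sqrt2\,|Z_j|\big\}.
\]
Hence $\omega_u(\V_i)\leq1+2^{u/2}\av{\Z}_u^u+8^{u/2}\av{\W^{(i)}}_u^u+\av{\X_i}_u^u$. The first three terms are independent of $\Pi_i$, and $\E\av{\W^{(i)}}_u^u\leq\E\av{\W}_u^u$ by Jensen's inequality. For the last term, use (\ref{holder}) with $U_i=\av{\X_i}_u$.

If $u<1$, define $U_i$ instead by
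\[
U_i^2=\E\big[\av{\V_i}_2^2\mid\X_i\big]\leq\frac{s^2}{n}\av{\X_i}_2^2+\frac{1-s^2}{n}\E\av{\X_i}_2^2+\frac1n\sum_{j\neq i}\E\av{\X_j}_2^2.
\]
The weights on the right sum to one, so $\E U_i^{q+u}\leq\beta_{q+u}$ by Jensen's inequality. By concavity, $\E[\av{\V_i}_u^u\mid\X_i,\X_i']\leq U_i^u$. Now (\ref{holder}) gives $\overline{\E}[\Pi_i\,\omega_u(\V_i)]\leq\beta_q+\beta_{q+u}\leq B_{q,u}$.
\end{proof}

\subsection{Proof of Theorem \ref{clt}}

Let $q=3$ in part (i) and $q=4$ in part (ii). For $k\leq q$ we have $\partial^k\phi(\w)=O(1+|\w|^{u+q-k})$. Together with $\beta_{u+q}<\infty$, this justifies the differentiations below by dominated convergence. It also shows that $F(s)=\E\phi(\W_s)$ is continuous on $[0,1]$.

Fix $s<1$ and define three functions of $\theta\in[0,1]$:
\[
H_1(\theta)=\sum_i\E D\phi(\V_i)[\xi_i],\qquad H_k(\theta)=s^{k-1}\sum_i\E D^k\phi(\V_i)[\xi_i',\ldots,\xi_i']\quad(k=2,3).
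\]
Gaussian integration by parts, $\E[\Z\,\eta(\Z)]=\Sigma\,\E\nabla\eta(\Z)$, and the identity $\Sigma=\sum_i\E[\xi_i'\xi_i'^{\intercal}]$ give
\[
F'(s)=\E D\phi(\W_s)\Big[\W-\frac{s}{\sqrt{1-s^2}}\Z\Big]=H_1(1)-H_2(1).
\]
Each differentiation in $\theta$ raises the order of the derivative of $\phi$ by one and inserts an argument $s\xi_i$. By independence at $\theta=0$,
\[
H_1(0)=H_2'(0)=0,\qquad H_1'(0)=H_2(0),\qquad H_1''(0)=H_3(0).
\]
Moreover $|D^q\phi(\w)[\mathbf{x}_1,\ldots,\mathbf{x}_q]|\leq d^q[\phi]_q\,\omega_u(\w)\prod_l\av{\mathbf{x}_l}_1$, so Lemma \ref{mom} yields
\[
|H_k^{(q-k)}(\theta)|\leq s^{q-1}\delta_q\quad(k=1,2,3),\qquad\text{where }\delta_q=d^qn^{1-q/2}[\phi]_qB_{q,u}.
\]
We now apply Taylor's formula at $\theta=0$, writing $x=y\pm c$ for $|x-y|\leq c$.

(i) We have $H_1(1)=H_2(0)\pm\frac12s^2\delta_3$ and $H_2(1)=H_2(0)\pm s^2\delta_3$. Thus $|F'(s)|\leq\frac32s^2\delta_3$, and $|F(s)-F(0)|\leq\frac12s^3\delta_3$, as claimed.

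(ii) We have
\begin{gather*}
H_1(1)=H_2(0)+\tfrac12H_3(0)\pm\tfrac16s^3\delta_4,\\
H_2(1)=H_2(0)\pm\tfrac12s^3\delta_4,\qquad H_3(0)=H_3(1)\pm s^3\delta_4.
\end{gather*}
Thus $F'(s)=\frac12H_3(1)\pm\frac76s^3\delta_4$. Here $H_3(1)=s^2n^{-1/2}\E\psi(\W_s)$, where $\psi=\sum_{j,k,l}\kappa_{jkl}\partial_j\partial_k\partial_l\phi$. If $\kappa=0$, then $\psi=0$. Otherwise $\phi$ is even, and we may assume that $[\phi]_6<\infty$. Then $\psi$ is odd, so $\E\psi(\Z)=0$, and $[\psi]_3\leq\kappa[\phi]_6$. Part (i), applied to $\psi$, gives
\[
|F'(s)|\leq\frac76s^3\delta_4+\frac{s^5}{4n}\kappa d^3[\phi]_6B_{3,u}.
\]
Integration over $[0,1]$ completes the proof. \qed

\section{Proofs of Theorems \ref{t1}--\ref{t3}}\label{sec5}

Let $\g(\w)=n^{t/2}(\f(n^{-1/2}\w)-\f(\mathbf{0}))$. Then
\begin{equation}\label{split}
\Delta_h(\T_{t,n},\Y_t)\leq\Delta_{h\circ\g}(\W,\Z)+\Delta_h(\g(\Z),\Y_t),
\end{equation}
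and $(\mathrm{H}_N)$ gives
\begin{equation}\label{scaled}
|\partial^kg_l(\w)|\leq A_kn^{(t-k)/2}\big(1+dn^{-r_k/2}\av{\w}_{r_k}^{r_k}\big),\qquad t\leq k\leq N.
\end{equation}

We use Taylor's inequality in the following form. Suppose that the partial derivatives of $\eta:\R^d\to\R$ of orders $0,\ldots,k-1$ vanish at $\mathbf{0}$, and that $|\partial^k\eta|\leq M$, where $M(\w)$ is a non-decreasing function of each $|w_j|$. Then
\begin{equation}\label{taylor}
|\eta(\w)|\leq d^k\av{\w}_1^kM(\w)/k!.
\end{equation}
Continuity of $\partial^k\eta$ is not needed. For $k=1$, apply the mean value theorem one coordinate at a time. For larger $k$, use induction and integrate along the ray from $\mathbf{0}$ to $\w$.

\begin{lemma}\label{env}
Let $\f$ satisfy $(\mathrm{H}_N)$, and let $p\leq N$ and $u\geq u_p$. Then
\[
|\partial^kg_l|\leq\Lambda^k\quad(1\leq k\leq p),\qquad\text{where }\Lambda=ad^{t-1}(2L_p\,\omega_u)^{1/p}.
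\]
\end{lemma}

\begin{proof}
Put $\rho=1\vee\av{\w}_u$. Then $\rho^u\leq\omega_u(\w)$, and $\av{\w}_r\leq\rho$ for $r\leq u$. Note that $u\geq1$ if $t\geq2$. For $k\leq t$, apply (\ref{taylor}) with order $t-k$ to $\eta=\partial^kg_l$. For $k>t$, use (\ref{scaled}) directly. These give, respectively,
\begin{align*}
|\partial^kg_l(\w)|&\leq b_k(d\rho)^{t-k}(1+a\rho^{r_t})\leq2b_k\,ad^{t-1}\rho^{r_t+t-1},\\
|\partial^kg_l(\w)|&\leq2dA_kn^{(t-k)/2}\rho^{r_k}\leq2b_k\,ad^{t-1}\rho^{r_k}.
\end{align*}
In both lines the exponent of $\rho$ is at most $uk/p$. Since $2b_k\leq(2L_p)^{k/p}$ and $ad^{t-1}\geq1$, the lemma follows.
\end{proof}

\noindent\emph{Proof of Theorems \ref{t1}--\ref{t3}.} We begin with the first term of (\ref{split}). Suppose for the moment that $h$ and $\g$ are infinitely differentiable. Repeated differentiation gives
\[
\partial_{j_1}\cdots\partial_{j_p}(h\circ\g)=\sum_{\pi}D^{|\pi|}h(\g)\big[\partial_S\g:S\in\pi\big],
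\]
where $\pi$ runs over the partitions of $\{1,\ldots,p\}$ and $\partial_S=\prod_{l\in S}\partial_{j_l}$. By Lemma \ref{env}, the term indexed by $\pi$ has modulus at most $m^{|\pi|}|h|_{|\pi|}\Lambda^p$. Hence, for $u\geq u_p$,
\begin{equation}\label{norm}
[h\circ\g]_p\leq2h_{p,m}L_pa^pd^{p(t-1)}.
\end{equation}
Insert (\ref{norm}) into Theorem \ref{clt}. Use part (i) with $s=1$ and $u=u_3$ for Theorem \ref{t1}, part (ii) with $u=u_6\geq u_4$ for Theorem \ref{t2}, and part (ii) with $u=u_4$ for Theorem \ref{t3}. This bounds $\Delta_{h\circ\g}(\W,\Z)$ by exactly those terms of each theorem that contain a factor $B_{q,u}$.

For general $h$ and $\g$, let $h_\varepsilon$ and $\g_\varepsilon$ be their convolutions with smooth even probability densities supported in balls of radius $\varepsilon$. Then $|h_\varepsilon|_k\leq|h|_k$, and $\g_\varepsilon$ is even if $\g$ is. As $\mathbf{y}\to\mathbf{0}$, the ratio $\omega_u(\w+\mathbf{y})/\omega_u(\w)$ tends to $1$ uniformly in $\w$. So $\g_\varepsilon$ satisfies the conclusion of Lemma \ref{env} with $(1+o(1))\Lambda$ in place of $\Lambda$. Finally, $|h_\varepsilon\circ\g_\varepsilon-h\circ\g|=O(\varepsilon\,\omega_u)$ by the bounds on first derivatives. Letting $\varepsilon\to0$ gives the same estimates for $\Delta_{h\circ\g}(\W,\Z)$.

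For the second term of (\ref{split}), put $\Q_k(\w)=D^k\f(\mathbf{0})[\w,\ldots,\w]/k!$, so that $\Y_t=\Q_t(\Z)$. Let
\[
\mathbf{R}_{t+1}=\g-\Q_t,\qquad \mathbf{R}_{t+2}=\g-\Q_t-n^{-1/2}\Q_{t+1}.
\]
Under $(\mathrm{H}_k)$, with $k\in\{t+1,t+2\}$, the derivatives of $\mathbf{R}_k$ of order less than $k$ vanish at $\mathbf{0}$, and those of order $k$ obey (\ref{scaled}). By (\ref{taylor}) and the inequality $\av{\w}_1^k\av{\w}_r^r\leq\av{\w}_{k+r}^{k+r}$, each component satisfies
\begin{equation}\label{rem}
\E|R_{k,l}(\Z)|\leq n^{(t-k)/2}G_k.
\end{equation}
The case $k=t+1$ gives $\Delta_h(\g(\Z),\Y_t)\leq m|h|_1G_{t+1}/\sqrt n$, which proves Theorem \ref{t1}.

Now let $t$ be even. By (\ref{rem}) with $k=t+2$, replacing $\g(\Z)$ by $\Y_t+n^{-1/2}\Q_{t+1}(\Z)$ changes the mean of $h$ by at most $m|h|_1G_{t+2}/n$. Expand $h$ about $\Y_t$. The linear term $n^{-1/2}Dh(\Q_t(\Z))[\Q_{t+1}(\Z)]$ is odd in $\Z$, so it has mean zero. Each component of $\Q_{t+1}(\Z)$ has modulus at most $A_*d^{t+1}\av{\Z}_1^{t+1}/(t+1)!$, so the quadratic remainder contributes at most $m^2|h|_2G_*/n$. Therefore
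\[
\Delta_h(\g(\Z),\Y_t)\leq\frac1n\big(m|h|_1G_{t+2}+m^2|h|_2G_*\big).
\]
This proves Theorem \ref{t3}. If $\f$ is even, then $A_*=0$ because $t+1$ is odd, and Theorem \ref{t2} follows. \qed

\end{document}
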